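\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\an}{\mathrm{an}}

\title[Decomposition groups over CM fields]{Decomposition groups over CM fields
and zeros of differential forms on Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $K$ be a number field and $S$ a finite set of finite places of $K$. Write
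$K_S$ for the largest algebraic extension of $K$ in which no finite place outside
$S$ ramifies. For $v\in S$, a $K$-embedding of $K_S$ into $\overline K_v$ gives a
homomorphism
\begin{equation}\label{dec}
\Gal(\overline K_v/K_v)\longrightarrow \Gal(K_S/K).
\end{equation}
A question attributed to Greenberg asks whether (\ref{dec}) is injective.
Equivalently, does every finite extension of $K_v$ lie in a completion of a
finite extension of $K$ unramified outside $S$?

Suppose that $S$ contains the places above a prime $\ell$ which $v$ does not
divide. Chenevier \cite[Thm.~1]{Ch} proved injectivity when $K$ is a CM field,
$v$ differs from its complex conjugate $\bar v$, and $S$ contains \emph{both} $v$
and $\bar v$. Chenevier and Clozel \cite[Thm.~5.1, Rem.~5.3]{CC} proved it for
$K=\Q$, and more generally for $K$ totally real. Their theorem passes to any $K$
for which $S$ contains all the places having the same restriction as $v$ to the
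maximal totally real subfield. We know of no other case in the literature with
$S$ finite; compare \cite[Prop.~2.2]{Sh}.

The need for $\bar v$ is inherent in these proofs. The Galois representations
they use satisfy $\rho^c\simeq\rho^\vee$ up to a twist, where $c$ is complex
conjugation, so the associated projective representations are exactly as ramified
at $\bar v$ as at $v$. The aim of this paper is to dispense with $\bar v$. For
imaginary quadratic fields we obtain the following (Corollary \ref{quad}).

\medskip
\noindent{\bf Theorem A:} {\it Let $K$ be imaginary quadratic and $v\in S$. If
$S\smallsetminus\{v\}$ contains an inert prime, or contains all the ramified
primes, then (\ref{dec}) is injective.}
\medskip

So two places suffice, as they do over $\Q$, even when $v$ is split. For example,
{\it every finite extension of $\Q_5$ lies in a completion of a finite extension
of $\Q(i)$ ramified only at $1+i$ and $2+i$.}

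Theorem A is a case of our main result. Let $K$ be a CM field with maximal
totally real subfield $F$, let $p\ne\ell$ be primes, and consider the conditions:
\begin{itemize}
\item[(H1)] $S$ contains all the places above $\ell$;
\item[(H2)] $S$ contains the finite places ramified over $F$, and at least one
place which is not split over $F$;
\item[(H3)] for each place $u$ above $p$, $S$ contains $u$ or $\bar u$.
\end{itemize}

\medskip
\noindent{\bf Theorem B:} {\it Under {\rm(H1)}, {\rm(H2)} and {\rm(H3)}, the map
(\ref{dec}) is injective for every $v\in S$ above $p$.}
\medskip

This is Theorem \ref{main}. For $K=\Q(\mu_{\ell^m})$ it contains the main theorem
of \cite{CC}, namely that $\Q_{\{p,\ell\}}$ is dense in $\Qb_p$. It sharpens that
theorem whenever $-1$ is not a power of $p$ modulo $\ell^m$, since half of the
places above $p$ may then be kept unramified (Corollary \ref{rational}). For
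$\ell=2$ this applies to every odd $p$.

Our number fields come from the $\ell$-torsion of Jacobians of curves. Let $K$ be
any number field, let $S$ satisfy (H1), and let $v\in S$ lie above $p\neq\ell$.
Throughout, number fields are subfields of $\C$, and we fix an isomorphism
$\iota:\C\to\C_p$ inducing $v$ on $K$. The place induced by $\iota$ on a number
field $k\supset K$ is again written $v$, so that $k_v\subset\Qb_p$. We look for
an abelian variety $A$ over a number field $k_0$, with $K\subset k_0\subset K_S$,
which has three properties.
\begin{itemize}
\item[(P1)] $A$ has good reduction outside $S$ and potentially good reduction at
$v$.
\item[(P2)] The Galois module $T_pA$ has a torsion-free quotient $T$ which is
unramified outside $S$ and on which the inertia group at $v$ has infinite image.
\item[(P3)] There is an integer $d$ such that for every $r\ge1$ one can find: a
number field $k$ with $k_0\subset k\subset K_S$; a smooth projective
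geometrically connected curve $X/k$ with good reduction outside $S$; a surjective
$k$-homomorphism $\Jac(X)\to A^r$; and a point $x\in X(\Qb_p)$ with
$[k_v(x):\Q_p]\le d$.
\end{itemize}
Theorem B follows from the next two statements (Theorems \ref{criterion} and
\ref{existence}).

\medskip
\noindent{\bf Theorem C:} {\it If such an $A$ exists, then (\ref{dec}) is
injective.}

\medskip
\noindent{\bf Theorem D:} {\it If $K$ is a CM field and {\rm(H1)}, {\rm(H2)},
{\rm(H3)} hold, then such an $A$ exists.}
\medskip

Here is the idea of Theorem C. The quotient $T$ defines abelian covers of $X$ of
$p$-power degree. They have good reduction outside $S$, even at the places above
$p$. At $v$, they acquire components of positive genus very near the zeros of
certain differential forms on $X$. An element of the kernel of (\ref{dec}) acts
trivially on their cohomology modulo $\ell$, and so has to fix these zeros. But
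the forms make up a $\Q_p$-vector space of dimension $r$, whereas vanishing at a
point of bounded degree imposes a bounded number of linear conditions. A zero can
therefore be placed at a point moved by any given nontrivial automorphism.

Section 1 contains the local analysis. The appearance of Artin--Schreier curves
near the zeros of a logarithmic differential is not new. It is seen on Fermat
curves in the work of Coleman and McCallum \cite{CM}. The computation we use is
that of Lepage \cite[\S2.2]{Le}, who also controls orders of vanishing by
counting dimensions over $\Q_p$ \cite[\S2.3]{Le}. His purpose was the resolution
of nonsingularities, for which Mochizuki and Tsujimura \cite{MT} later used
torsors coming from formal groups of Jacobians. Section 2 proves Theorem C.
Section 3 proves Theorem D: there $X$ is a component of a Shimura curve over $F$,
and $A$ is a factor of its Jacobian attached to a Hecke character of $K$. The
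short Section 4 draws the consequences.

We do not settle the case $K=\Q$, $S=\{p\}$. Nor have we been able to remove (H2)
and (H3) altogether; Remark \ref{limits} explains where the method needs them.

\section{Cyclic covers near a zero of a differential form}

\subsection{Statement of the result}
In this section $p\ne\ell$ are primes and $e\ge2$ is an integer prime to $p$.
Analytic spaces are Berkovich spaces over $\C_p$. If $Y\to X$ is a cover of
curves and $U\subset X^{\an}$, we write $Y_U$ for the inverse image of $U$.

\begin{prop}\label{local}
Let $X$ be a smooth projective curve over $\C_p$ and $U\subset X^{\an}$ an open
disc around a point $z\in X(\C_p)$. Let $\Phi$ be an analytic function on $U$
with $|\Phi|<|p|^{1/(p-1)}$, having a zero of order exactly $e$ at $z$. The
following holds for all large $n$.

Let $Y\to X$ be a torsor under a finite $p$-group such that $Y_U$ admits a
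$U$-morphism to the cover $y^{p^n}=\exp\Phi$ of $U$. Then there is a class in
$H^1(Y,\Z/\ell)$ which is nontrivial on $Y_U$, and trivial above the complement
of a compact subset of $U$.
\end{prop}

\subsection{An Artin--Schreier curve}
Put $\lambda=\zeta_p-1$, and fix a real number $R>1$ with
$|\lambda|^pR^e<|\lambda|$. Let $Z$ be the $\mu_p$-torsor
$$y^p=1+\lambda^px^e$$
over the open disc $|x|<R$.

\begin{lemma}\label{AS}
The space $Z$ is connected. It carries a nontrivial $\Z/\ell$-torsor which is
trivial above the annulus $1<|x|<R$.
\end{lemma}

\begin{proof}
Setting $y=1+\lambda w$ turns the equation into $x^e=g(w)$, where
$g(w)=\lambda^{-p}((1+\lambda w)^p-1)$ is monic, has integral coefficients, and
reduces to $w^p-w$. This reduction is separable and $e$ is prime to $p$. Hence
the smooth projective curve $C$ with affine equation $x^e=g(w)$ has good
reduction. Its special fibre $\overline C$ is the curve $x^e=w^p-w$ completed by
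one point, and has genus $(p-1)(e-1)/2\ge1$.

Take a connected \'etale $\Z/\ell$-cover of $\overline C$ and lift it to the
smooth model of $C$. The lift is trivial on the locus $|x|>1$, which is the
residue class of the point at infinity. Above the affinoid $|x|\le1$ both $C$ and
the lift are connected, because their reductions are integral. As $Z$ is the
locus $|x|<R$ in $C^{\an}$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{local}}
Let $\tau$ be a coordinate on $U$ vanishing at $z$, and write
$\Phi=b\tau^e(1+O(\tau))$. Choose $\epsilon\in\C_p$ with
$b\epsilon^e=p^{n-1}\lambda^p$ and put $\xi=\tau/\epsilon$. Since $\epsilon$
tends to $0$ as $n$ grows, for large $n$ the disc $B=\{|\xi|<R\}$ lies in $U$,
and on $B$ we have
$$p^{1-n}\Phi=\lambda^p\xi^eu_1,\qquad |u_1-1|<1 .$$
This function has absolute value less than $|\lambda|=|p|^{1/(p-1)}$. Its
exponential $h$ therefore converges on $B$, and $h=1+\lambda^p\xi^eu_2$ with
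$|u_2-1|<1$. As $p\nmid e$, the function $x=\xi u_2^{1/e}$ is defined and
identifies $B$ with the disc $|x|<R$. In this coordinate,
$$h=1+\lambda^px^e,\qquad \exp\Phi=h^{p^{n-1}}.$$
Over $B$, the cover $y^{p^n}=\exp\Phi$ is thus the disjoint union of the covers
$y^p=\zeta h$, for $\zeta\in\mu_{p^{n-1}}$, and each of them is isomorphic to
$Z$. We obtain a $B$-morphism $Y_B\to Z$.

Each connected component of $Y_B$ is Galois over $B$ with group a $p$-group, and
so the same is true over $Z$. Since $\ell\neq p$, the torsor of Lemma \ref{AS}
pulls back to a nontrivial torsor on $Y_B$. Let $B_1\subset B$ be the compact
disc $|x|\le1$. The pull-back is trivial above $B\smallsetminus B_1$, so it can
be glued to the trivial torsor above $X^{\an}\smallsetminus B_1$. This gives a
$\Z/\ell$-torsor on $Y^{\an}$, which is algebraic by GAGA \cite[\S3.4]{Be}. Its
class has the required properties. \qed

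\subsection{Zeros of prescribed order}
The functions $\Phi$ will be supplied by the following lemma.

\begin{lemma}\label{order}
Let $\Omega$ be a $\Q_p$-vector space of dimension at most $m$, and let
$I\subset\Q_p$ be a nonempty open set. Let $W$ be a finite-dimensional
$\Q_p$-vector space of analytic maps $I\to\Omega$, no nonzero element of which is
constant on a nonempty open set. If $\dim W>(e-1)m$, then there are $s\in I$ and
$\Psi\in W$ such that
$$\Psi'(s)=\dots=\Psi^{(e-1)}(s)=0,\qquad\Psi^{(e)}(s)\ne0.$$
\end{lemma}

\begin{proof}
Let $W_s$ be the kernel of the map $W\to\Omega^{e-1}$ given by
$\Psi\mapsto(\Psi^{(j)}(s))_{1\le j<e}$. It is nonzero for all $s$. Shrink $I$ to
a small neighbourhood of a point where this map has maximal rank. Then one
subspace $W'\subsetneq W$ is a complement to all the $W_s$. Fix a nonzero coset
of $W'$, and let $\Psi_s$ be the unique element of $W_s$ in this coset. By
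Cramer's rule $s\mapsto\Psi_s$ is analytic, and its derivative $\dot\Psi_s$ lies
in $W'$. Differentiating the identity $\Psi_s^{(j)}(s)=0$ gives
$$\dot\Psi_s^{(j)}(s)=-\Psi_s^{(j+1)}(s),\qquad 1\le j<e.$$
Suppose that $\Psi_s^{(e)}(s)=0$ for all $s\in I$. Then $\dot\Psi_s$ lies in
$W_s\cap W'=0$. Hence $\Psi_s$ equals a fixed $\Psi\ne0$ for $s$ in some nonempty
open set. On that set $\Psi'=0$, so $\Psi$ is locally constant there. This
contradicts the hypothesis on $W$.
\end{proof}

\section{A criterion for injectivity}

\subsection{Statement of the theorem}
Here $K$ is any number field, $S$ satisfies (H1), and $v\in S$ lies above
$p\ne\ell$.

\begin{theorem}\label{criterion}
If some abelian variety $A/k_0$ satisfies {\rm(P1)}, {\rm(P2)} and {\rm(P3)},
then (\ref{dec}) is injective.
\end{theorem}

\subsection{Covers of $A$: the places outside $S$}
Multiplication by $p^n$ makes $A$ an $A[p^n]$-torsor over itself. Let $A_n\to A$
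be its push-out along $A[p^n]\to T/p^nT$. This is a $T/p^nT$-torsor defined over
$k_0$.

\begin{lemma}\label{etale}
Let $u$ be a finite place of $k_0$ not above $S$, and let $\mathcal A$ be the
abelian scheme over the completed local ring $\OO_u$ which extends $A$. Then
$A_n\to A$ extends to a finite \'etale cover of $\mathcal A$.
\end{lemma}

\begin{proof}
Being unramified at $u$, the module $T$ is the Tate module of an \'etale
$p$-divisible group $H$ over $\OO_u$. The map $T_pA\to T$ comes from a
homomorphism $\mathcal A[p^\infty]\to H$. This is clear if $u\nmid p$, and
follows from Tate's full faithfulness theorem \cite[Thm.~4]{Ta} if $u\mid p$.
Push out the fppf torsor $p^n:\mathcal A\to\mathcal A$ along
$\mathcal A[p^n]\to H[p^n]$. The result is a torsor under a finite \'etale group
scheme, hence is finite \'etale.
\end{proof}

\subsection{Covers of $A$: the place $v$}\label{form}
Over $\OO_{\C_p}$, the variety $A$ extends to an abelian scheme $\mathcal A$. Let
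$\widehat A\subset A_{\C_p}^{\an}$ be the generic fibre of its formal group. It
is an open neighbourhood of $0$. An open subgroup of the inertia group at $v$
acts trivially on $T_pA/T_p\widehat A$, so by (P2) the image of $T_p\widehat A$
in $T$ is nonzero. Fix a $\Z_p$-linear map
$$t:T\longrightarrow\Z_p(1)$$
which does not vanish on this image. It need not be Galois equivariant.

By Cartier duality, $t$ defines a homomorphism
$\mathcal A[p^\infty]\to\mu_{p^\infty}$ over $\OO_{\C_p}$, and hence a nontrivial
homomorphism of formal groups $q:\widehat A\to\widehat{\mathbb G}_m$
\cite[\S4]{Ta}. Let $\omega$ be the invariant differential form on $A_{\C_p}$
which restricts to $dq/q$. It is nonzero because $q$ is not constant.

Let $P_n$ be the $\mu_{p^n}$-torsor on $A_{\C_p}$ obtained by pushing out $A_n$
along $t$.

\begin{lemma}\label{kummer}
The isomorphism class of $P_n$ is invariant under translations. The restriction
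of $P_n$ to $\widehat A$ is the torsor $y^{p^n}=q$.
\end{lemma}

\begin{proof}
The first assertion already holds for the torsor $p^n:A\to A$, since $A(\C_p)$ is
divisible. Over $\widehat A$, this torsor is induced from the
$\widehat A[p^n]$-torsor $p^n:\widehat A\to\widehat A$. The map
$b\mapsto(p^nb,q(b))$ sends the latter to the torsor $y^{p^n}=q$, and is
equivariant with respect to $t:\widehat A[p^n]\to\mu_{p^n}$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
Suppose that $\sigma\ne1$ lies in the kernel of (\ref{dec}), and choose
$\theta\in\Qb_p$ with $\sigma\theta\ne\theta$. Let $e=2$ if $p$ is odd and $e=3$
if $p=2$. With $d$ as in (P3), put
$$m=d\,[\Q_p(\theta):\Q_p]\dim A,\qquad r=2m+1,$$
and take $k$, $X$ and $x$ as in (P3) for this $r$. Since $k\subset K_S$, the
element $\sigma$ fixes $k_v$. It therefore acts on $X_{\C_p}^{\an}$ by a
homeomorphism.

Choose a $k$-rational divisor $E$ of positive degree on $X$, and compose the map
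$X\to\Jac(X)$, $P\mapsto\deg(E)P-E$, with the surjection onto $A^r$. This gives a
$k$-morphism $f=(f_1,\dots,f_r):X\to A^r$ such that $f^*$ is injective on
invariant forms. In particular $f_1^*\omega,\dots,f_r^*\omega$ are linearly
independent over $\C_p$.

\smallskip
\emph{The global covers.} Let $Y_n=X\times_{A^r}A_n^r$. At a place not above $S$,
the map $f$ extends to the smooth proper model of $X$, by the N\'eron property of
abelian schemes. By Lemma \ref{etale}, $Y_n$ has a smooth proper model there too.
In view of (H1), the Galois module $H^1(Y_{n,\Qb},\Z/\ell)$ is unramified outside
$S$. Hence
\begin{equation}\label{trivial}
\sigma\text{ acts trivially on }H^1(Y_{n,\C_p},\Z/\ell)\text{ for every }n.
\end{equation}

\smallskip
\emph{A zero moved by $\sigma$.} Let $L=k_v(x)$, and let $\tau$ be a uniformizer
at $x$ on $X_L$. It identifies a neighbourhood of $x$ with a disc. Write
$\omega=\sum_j\beta_j\omega_j$, where $(\omega_j)$ is a basis of the invariant
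forms defined over $k_0$ and $\beta_j\in\C_p$. Let $F_i(\tau)$ be the primitive
of $f_i^*\omega$ which vanishes at $x$. It converges near $x$, and its
coefficients lie in $\sum_jL\beta_j$. So the power series $F_i(s\theta)$ in the
variable $s$ have their coefficients in
$$\Omega=\sum_jL(\theta)\beta_j,\qquad\dim_{\Q_p}\Omega\le m.$$
They span a $\Q_p$-vector space $W$ of dimension $r>(e-1)m$, whose nonzero
elements are nonconstant convergent power series.

For small $s\in\Q_p^\times$, let $z_s$ be the point near $x$ with
$\tau(z_s)=s\theta$. Then $\sigma z_s\neq z_s$ once $s$ is small enough. Indeed,
if $\sigma x\ne x$ this holds by continuity. If $\sigma x=x$, then $\sigma$ fixes
$L$, and $\tau(\sigma z_s)=s\,\sigma\theta\ne s\theta$.

Apply Lemma \ref{order} to $W$ on a small punctured neighbourhood of $0$, and
clear denominators. We obtain a point $z$ with $\sigma z\ne z$, and
$a_1,\dots,a_r\in\Z_p$, such that $\sum a_if_i^*\omega$ has a zero of order
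exactly $e-1$ at $z$.

\smallskip
\emph{The contradiction.} Let $\Phi_i$ be the primitive of $f_i^*\omega$ which
vanishes at $z$. Then $\Phi=\sum a_i\Phi_i$ has a zero of order exactly $e$ at
$z$. Choose an open disc $U$ around $z$ so small that $U\cap\sigma U=\emptyset$,
that each $f_i-f_i(z)$ maps $U$ into $\widehat A$, and that
$|\Phi_i|<|p|^{1/(p-1)}$ on $U$. On $U$ we have
$$q\circ(f_i-f_i(z))=\exp\Phi_i,$$
since both sides have the same logarithmic derivative and take the value $1$ at
$z$. By Lemma \ref{kummer}, $f_i^*P_n$ is given over $U$ by
$y^{p^n}=\exp\Phi_i$, for every $n$.

Now push out the $(T/p^nT)^r$-torsor $Y_{n,\C_p}$ along
$(b_i)\mapsto\prod_i t(b_i)^{a_i}$. We get the $\mu_{p^n}$-torsor of class
$\sum a_i[f_i^*P_n]$, which is given over $U$ by $y^{p^n}=\exp\Phi$. So
Proposition \ref{local} applies to $Y_{n,\C_p}$ for large $n$. It yields a class
$\alpha\in H^1(Y_{n,\C_p},\Z/\ell)$ which is nontrivial above $U$ and trivial
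above $\sigma U$. The class $\sigma\alpha$ is then nontrivial above $\sigma U$.
Thus $\sigma\alpha\ne\alpha$, contrary to (\ref{trivial}). \qed

\section{Shimura curves and Hecke characters}

\subsection{Statement of the theorem}
From now on $K$ is a CM field with maximal totally real subfield $F$, and
$v\in S$ lies above $p$.

\begin{theorem}\label{existence}
Under {\rm(H1)}, {\rm(H2)} and {\rm(H3)}, there is an abelian variety satisfying
{\rm(P1)}, {\rm(P2)} and {\rm(P3)}.
\end{theorem}

We may assume that $F\ne\Q$. Indeed, if $F=\Q$, let $F_1$ be the first layer of
the cyclotomic $\Z_\ell$-extension of $\Q$. Replace $K$ by $KF_1$ and $S$ by the
set of places above it. This does not change $K_S$. The hypotheses persist
provided that some finite place ramifies in $KF_1/F_1$. This is so if $K$ is
ramified at a prime other than $\ell$. It is also so in the remaining case, since
then $KF_1\subset\Q(\mu_{\ell^\infty})$.

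Let $w$ be the place of $F$ below $v$. Let $w_0$ be a place of $F$ which does not
split in $K$ and lies below a place of $S$; possibly $w_0=w$. Let $S_0$ consist
of $w_0$, the places of $F$ above $\ell$, and the finite places ramified in $K$.
By (H1) and (H2), \emph{every place of $K$ above $S_0$ belongs to $S$}. We write
$K^1_{w_0}$ for the group of elements of norm one in the quadratic extension
$K_{w_0}/F_{w_0}$.

\subsection{A family of Hecke characters}
Each embedding $\varphi:K\to\C$ induces a place above $p$, by means of
$\iota\circ\varphi$. By (H3) there is a CM type $\Sigma$ of $K$ which contains
the given inclusion $K\subset\C$, and all of whose elements induce places in $S$.

A Hecke character $\psi$ of $K$ is \emph{of type $\Sigma$} if
$\psi((a))=\prod_{\varphi\in\Sigma}\varphi(a)$ for all $a\equiv1$ modulo some
ideal. By means of $\iota$ it defines a character
$\eta:\Gal(\Qb/K)\to\Qb_p^{\,\times}$, which sends the arithmetic Frobenius at
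almost every place $u$ to $\iota\psi(u)$. Recall from \cite[Ch.~II]{Se} how
$\eta$ ramifies at a finite place $u$. If $u$ is induced by an element of
$\Sigma$, the inertia group has infinite image. Otherwise $\eta$ is unramified at
$u$ as soon as $\psi$ is.

\begin{lemma}\label{psi}
There is a Hecke character $\psi$ of type $\Sigma$, unramified outside $S_0$,
whose component at $w_0$ is nontrivial on $K^1_{w_0}$.
\end{lemma}

\begin{proof}
If $\varepsilon\in\OO_K^\times$, all the conjugates of
$\prod_{\varphi\in\Sigma}\varphi(\varepsilon)$ have absolute value $1$, so this
product is a root of unity. It equals $1$ if $\varepsilon\equiv1\bmod\ell^2$.
Hence there is a character of type $\Sigma$ whose conductor divides $\ell^2$.

If it is trivial on $K^1_{w_0}$, we twist it by a character of finite order which
is unramified outside $w_0$ and nontrivial on $K^1_{w_0}$. By class field theory,
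such a character exists unless $K^1_{w_0}$ lies in the closure of $\OO_K^\times$
in $K_{w_0}^\times$. But this closure has a subgroup of finite index contained in
$F_{w_0}^\times$, so it meets the infinite group $K^1_{w_0}$ in a finite group.
\end{proof}

Fix such a $\psi$. Its Galois character $\eta$ is unramified outside $S$ and
infinitely ramified at $v$.

\begin{lemma}\label{chi}
There is an infinite set $\mathcal X$, containing $1$, of Hecke characters $\chi$
of $K$ of finite order such that:
\begin{itemize}
\item[(i)] $\chi$ is unramified outside $\ell$, and is trivial on
$\mathbb A_F^\times$ and on $(K\otimes_FF_w)^\times$;
\item[(ii)] $\psi\chi$ is nontrivial on $K^1_{w_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
The characters of finite order which are unramified outside $\ell$ and trivial on
$\mathbb A_F^\times$ are the characters of the ring class group of conductor
$\ell^\infty$. The group
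$(\OO_K\otimes\Z_\ell)^\times/(\OO_F\otimes\Z_\ell)^\times$ maps to it with
finite kernel and cokernel, so it is an $\ell$-adic Lie group of dimension
$[F:\Q]\ge2$. The image of $(K\otimes_FF_w)^\times$ in it is generated by a
uniformizer at $v$, and its closure has dimension at most $1$. Thus the
characters satisfying (i) form an infinite group. In this group, the characters
which fail (ii) form either the empty set or a coset not containing $1$. In both
cases infinitely many characters remain.
\end{proof}

For $\chi\in\mathcal X$, let $\Pi_\chi$ be the unitary automorphic representation
of $\GL_2(\mathbb A_F)$ induced from $\psi\chi$ \cite[\S12]{JL}. It is cuspidal
of parallel weight $2$ and unramified outside $S_0$. By (ii) it is supercuspidal
at $w_0$. By (i), neither its component at $w$ nor its central character depends
on $\chi$. This central character has finite order and is trivial at infinity.
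Let $Z_0$ be its kernel in the group $\widehat F^\times$ of finite id\`eles. It
is open, has finite index, and contains $F^\times$.

\subsection{Facts about Shimura curves}\label{facts}
Let $D$ be the quaternion algebra over $F$ which is ramified exactly at the real
places other than $F\subset\R$ and, if $[F:\Q]$ is even, at $w_0$. By
\cite[\S16]{JL}, each $\Pi_\chi$ transfers to an automorphic representation
$\Pi^D_\chi$ of $D^\times$. Let $\widehat D^\times$ be the group of finite adelic
points of $D^\times$, and let $\nu$ be the reduced norm.

Fix a compact open subgroup $U_w\subset D_w^\times$ which fixes a nonzero vector
in the common component at $w$ of the $\Pi_\chi^D$. If $w\notin S_0$, take
$U_w=\GL_2(\OO_{F_w})$. By a \emph{level} we mean a compact open subgroup
$U=\prod U_{w'}$ of $\widehat D^\times$ with this component at $w$, and with
$U_{w'}=\GL_2(\OO_{F_{w'}})$ for all $w'\notin S_0$. Any finite number of the
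$\Pi_\chi^D$ have nonzero vectors fixed by $UZ_0$ for all small enough levels
$U$.

For a level $U$, let $M_U$ be the smooth projective curve over $F$ with
$$M_U(\C)=D^\times\backslash\big((\C\smallsetminus\R)\times\widehat D^\times\big)/UZ_0 .$$
It is the quotient of the canonical model of level $U$ by the finite group
through which $Z_0$ acts. Let $J_U$ be its Jacobian. We use four standard facts.

\begin{itemize}
\item[(a)] \emph{$M_U$ has a smooth proper model at every finite place outside
$S_0$.} When the level away from the place in question is small enough, this is
the theorem of Morita \cite{Mo} and Carayol \cite{Ca1}. The general case follows,
because the quotient of a smooth projective curve over a discrete valuation ring
by a finite group is smooth \cite[Notes on Chapters 8 and 10]{KM}.

\item[(b)] \emph{The reduced norm identifies the set of geometric components of
$M_U$ with $F_+^\times\backslash\widehat F^\times/\nu(U)Z_0^2$,} where
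$F_+^\times$ is the group of totally positive elements \cite[\S1]{Ca1}.

\item[(c)] \emph{Let $K_1\subset D$ be a totally imaginary quadratic extension of
$F$, and let $z_0\in\C\smallsetminus\R$ be a fixed point of $K_1^\times$. The
points $[z_0,g]$ of $M_U$ are defined over $K_1^{\rm ab}$. For a suitable
normalization of the Artin map, a finite id\`ele $b$ of $K_1$ sends $[z_0,g]$ to
$[z_0,bg]$.} This is the defining property of the canonical model \cite{De}.

\item[(d)] \emph{If $\Pi_\chi^D$ has a nonzero vector fixed by $UZ_0$, then $J_U$
has an isogeny factor $A_\chi$ over $F$ with the following properties. After
extension of scalars, its rational Tate modules are sums of characters of
$\Gal(\Qb/K)$, and $\eta\chi$ occurs in $V_pA_\chi\otimes\Qb_p$.} This is the
Eichler--Shimura decomposition of $J_U$ (\cite[\S2]{Ca2}, \cite[Ch.~3]{YZZ}),
applied to a representation induced from $K$. Conventions differ by passage to
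the contragredient. This does not matter here, since a representation and its
contragredient have fixed vectors at the same levels.
\end{itemize}

\subsection{Proof of Theorem \ref{existence}}
For every level $U$, the group $\nu(U)Z_0^2$ contains the fixed open subgroup
$Z_0^2\prod_{w'\notin S_0}\OO_{F_{w'}}^\times$ of $\widehat F^\times$. By (b),
the number of geometric components of $M_U$ is therefore bounded. Choose a level
$U_0$ at which this number takes its largest value $h$, and at which $\Pi_1^D$
has a nonzero fixed vector. For $U\subset U_0$, the map $M_U\to M_{U_0}$ is then
bijective on geometric components.

Let $A_1\subset J_{U_0}$ be given by (d) for $\chi=1$. Let $k_0$ be generated
over $K$ by the fields of definition of the components of $M_{U_0}$ and by the
$\ell^2$-torsion of $A_1$. By (a) we have $k_0\subset K_S$. All the endomorphisms
of $A_1$ are defined over $k_0$ \cite{Si}. So $A_1$ has an absolutely simple
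isogeny factor $A$ over $k_0$ such that the restriction of $\eta$ occurs in
$V_pA\otimes\Qb_p$. We check that $A$ has the three properties.

\smallskip
\emph{Property {\rm(P1)}.} By (a), $A$ has good reduction outside $S$. By (d),
$V_\ell A\otimes\Qb_\ell$ is a sum of characters. Since $v\nmid\ell$, each of
them has finite order on the inertia group at $v$. Hence $A$ has potentially good
reduction at $v$ \cite{ST}.

\smallskip
\emph{Property {\rm(P2)}.} The Galois module $V_pA$ is semisimple. Let $V$ be an
irreducible quotient such that $V\otimes\Qb_p$ contains $\eta$. Then
$V\otimes\Qb_p$ is a sum of conjugates of $\eta$ over $\Q_p$, so $V$ and $\eta$
have the same kernel in $\Gal(\Qb/k_0)$. We take for $T$ the image of $T_pA$ in
$V$.

\smallskip
\emph{Property {\rm(P3)}: points of bounded degree.} Choose a totally imaginary
quadratic extension $K_1/F$ in which neither $w$ nor $w_0$ splits. It embeds in
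$D$. With $z_0$ as in (c), choose $g_1,\dots,g_h\in\widehat D^\times$ such that
the points $[z_0,g_i]$ lie on the $h$ different components of $M_{U_0}$. The same
then holds on $M_U$ for every level $U\subset U_0$. Put
$$H=K_{1,w}^\times\cap\bigcap_{i=1}^h\,
g_{i,w}U_wg_{i,w}^{-1}\,(Z_0\cap F_w^\times).$$
This group is open in $K_{1,w}^\times$ and does not depend on $U$. It has finite
index, because $K_{1,w}^\times/F_w^\times$ is compact and $Z_0\cap F_w^\times$
has finite index in $F_w^\times$. By (c) it fixes the points $[z_0,g_i]$ of
$M_U$. These points, viewed in $M_U(\Qb_p)$, are therefore rational over the
finite abelian extension $L_1$ of $K_{1,w}$ with norm group $H$. We set
$$d=[L_1k_{0,v}:\Q_p].$$

\smallskip
\emph{Property {\rm(P3)}: many copies of $A$.} Given $r$, choose $2rh\dim A$
distinct characters $\chi\in\mathcal X$, and a level $U\subset U_0$ at which all
the corresponding $\Pi_\chi^D$ have nonzero fixed vectors. Let $k$ be the
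compositum of $k_0$ and the abelian extensions of $K$ cut out by these
characters. By Lemma \ref{chi}(i) we have $k\subset K_S$ and $k_v=k_{0,v}$.

By (d), the distinct characters $\eta\chi$ of $\Gal(\Qb/K)$ all occur in
$V_pJ_U\otimes\Qb_p$. They have the same restriction $\eta_k$ to $\Gal(\Qb/k)$.
Over $k$, the curve $M_U$ is the disjoint union of $h$ geometrically connected
curves. Hence for one of them, say $X$, the character $\eta_k$ has multiplicity
at least $2r\dim A$ in $V_p\Jac(X)\otimes\Qb_p$.

Since $A$ is simple over $k$, the variety $\Jac(X)$ is $k$-isogenous to
$A^s\times J'$ for some $s\geq0$ and some $J'$ with $\Hom_k(J',A)=0$. By
Faltings' theorems \cite{Fa}, $V_pJ'$ and $V_pA$ are semisimple and have no
common constituent. So $\eta_k$ does not occur in $V_pJ'\otimes\Qb_p$, and its
multiplicity in $V_p\Jac(X)\otimes\Qb_p$ is at most $2s\dim A$. It follows that
$s\ge r$, and $\Jac(X)$ surjects onto $A^r$ over $k$.

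Finally, $X$ has good reduction outside $S$ by (a). It contains one of the points
$x=[z_0,g_i]$, and $k_v(x)\subset L_1k_{0,v}$ has degree at most $d$ over $\Q_p$.
\qed

\section{Application to decomposition groups}

\begin{theorem}\label{main}
Let $K$ be a CM field, and let $S$ satisfy {\rm(H1)}, {\rm(H2)} and {\rm(H3)} for
two primes $p\neq\ell$. Then $\Gal(\overline K_v/K_v)\to\Gal(K_S/K)$ is injective
for every $v\in S$ above $p$.
\end{theorem}

\begin{proof}
Combine Theorems \ref{existence} and \ref{criterion}.
\end{proof}

The places ramified over $F$ can often be left out of $S$.

\begin{corollary}\label{inert}
In Theorem \ref{main}, {\rm(H2)} may be replaced by the following condition: some
place $\mathfrak l$ of $K$ above $\ell$ is unramified over $\Q$ and inert over
$F$.
\end{corollary}

\begin{proof}
Let $K'=K(\mu_{\ell^2})$, and let $S'$ be the set of its places above $S$. Then
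$K'$ is a CM field, $K'_{S'}=K_S$, and $S'$ satisfies (H1) and (H3). The field
$K'$ is generated by $\mu_{\ell^2}$ over its maximal totally real subfield, so it
is unramified over that subfield at the finite places not above $\ell$. The
extension $K'/K$ is totally ramified at $\mathfrak l$, so the unique place above
$\mathfrak l$ is fixed by complex conjugation. Thus $S'$ satisfies (H2). The
kernel of (\ref{dec}) fixes $K'$, so it is trivial by Theorem \ref{main} applied
to $K'$.
\end{proof}

\begin{corollary}\label{quad}
Let $K$ be imaginary quadratic and $v\in S$. If $S\smallsetminus\{v\}$ contains
an inert prime, or contains all the ramified primes, then (\ref{dec}) is
injective.
\end{corollary}

\begin{proof}
Let $\ell$ be the prime number below the given inert prime in the first case, and
below any ramified prime in the second. There is only one place above $\ell$, so
(H1) holds and $v\nmid\ell$. Condition (H3) holds because $v\in S$. Apply
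Corollary \ref{inert} in the first case and Theorem \ref{main} in the second.
\end{proof}

\begin{corollary}\label{rational}
Let $p\ne\ell$ be primes, $m\ge2$, and $K=\Q(\mu_{\ell^m})$. Let $S$ consist of
the place above $\ell$ and of one place from each set $\{u,\bar u\}$ with
$u\mid p$. Then the subfield $K_S$ of $\Q_{\{p,\ell\}}$ is dense in $\Qb_p$, for
every embedding which induces a place of $S$.
\end{corollary}

\begin{proof}
The place above $\ell$ is the only finite place ramified over $F$, so Theorem
\ref{main} applies. It gives $K_S\cdot\Q_p=\Qb_p$.
\end{proof}

In this corollary $u\ne\bar u$ exactly when $-1$ is not a power of $p$ modulo
$\ell^m$. For $\ell=2$ this holds for all large $m$, because the closed subgroup
of $\Z_2^\times$ generated by $p$ is torsion-free.

\begin{remark}\label{limits}
(i) For a CM field $K$, condition (H3) is necessary for Theorem \ref{criterion}
to apply. Indeed, let $T$ be as in (P2). The determinant of the representation of
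$\Gal(\Qb/K)$ induced from $T$ is a Hodge--Tate character, so it comes from an
algebraic Hecke character. Its weight is nonzero, by the Riemann hypothesis for
the reductions of $A$. It is therefore infinitely ramified at $u$ or at $\bar u$,
for each $u$ above $p$. When $\bar v\in S$, condition (H3) can be avoided by
using \cite[Rem.~5.3]{CC} instead.

(ii) The non-split place in (H2) is needed when $[F:\Q]$ is even. In that case
the quaternion algebra of a Shimura curve must ramify at a finite place, and a
representation induced from $K$ is never square-integrable at a split place. In
particular we do not know whether (\ref{dec}) is injective when $K$ is imaginary
quadratic, $p$ and $\ell$ both split, and $S$ consists of $v$ and the two places
above $\ell$.

(iii) The prime $\ell$ is used in an essential way in Proposition \ref{local}:
the curve $x^e=w^p-w$ has no connected \'etale $\Z/p$-cover. The method therefore
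gives nothing for $K=\Q$ and $S=\{p\}$.
\end{remark}

\end{document}
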